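# Non-basic rigid inner forms: classification, and packets for all L-parameters

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$ with absolute Galois group $\Gamma$, and let $G$ be a quasi-split connected reductive $F$-group. Let $1\to u\to\mathcal E\to\Gamma\to1$ be Kaletha's rigid gerbe.

Cocycles $x:\mathcal E\to G(\bar F)$ are continuous, with algebraic restriction $\nu_x$ to $u$. We write ${}^gx(e)=g\,x(e)\,e(g)^{-1}$, and $\operatorname{Aut}(x)$ for the stabilizer of $x$ in $G(\bar F)$. The $x$-twisted action of $\mathcal E$ on $Z_G(\nu_x)^\circ$ factors through $\Gamma$ and defines an $F$-group $G_x$. The group $G_x(F)$ has finite index in $\operatorname{Aut}(x)$, with equality if $Z_G(\nu_x)$ is connected.

A class is *basic* if $\nu_x$ is central, and *toral* if $\nu_x(u)$ lies in a torus of $G_{\bar F}$. It is *regular* if it comes from a maximal $F$-torus, and *Levi regular* if moreover $G_{x,\bar F}$ is a Levi subgroup.

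### Known results

Kaletha [K1] classified the basic classes and formulated the basic rigid local Langlands correspondence. Kang [Kan] treats central classes of general gerbes. For the isocrystal gerbe, Bertoloni Meli and Oi [BMO] extended the basic correspondence to all of $B(G)$.

For non-basic classes of $\mathcal E$, Bertoloni Meli and Dillery [BMD] classified the classes for $\mathrm{GL}_n$ and showed that all are regular. For general $G$, the best results I know are those of Dillery and Schwein [DS].

* Their main theorem assumes the basic correspondence. It parametrizes packets for **discrete** parameters and **Levi regular** classes.
* They decompose $H^1_{\rm reg}(\mathcal E,G)$ into sets of basic classes modulo relative Weyl groups, and note that these actions are not linear. They construct a Kottwitz map and state that it is injective.
* They show that elliptic twisted Levi subgroups are rigid Newton centralizers, and leave the classification of these centralizers open.

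### New results

1. **All parameters, and classes beyond the Levi regular ones (Theorem 2).** Assume the basic correspondence with its standard compatibilities. For every $L$-parameter $\phi$ we construct finite packets and a bijection
$$\bigsqcup_{[x]}\Pi_\phi(x)/\operatorname{Aut}(x)\ \cong\ \operatorname{Enh}(\phi)/S_\phi .$$
Here $[x]$ runs over all regular classes for which $\widehat{G_x}$ embeds in $\widehat G$ compatibly with maximal tori. For simply laced $G$ this is every regular class. The enhancement determines $[x]$.
2. **A bijective Kottwitz map (Theorem 1).** We show unconditionally that regular is equivalent to toral, and we classify these classes by root data and norm residue symbols.
3. **All rigid Newton centralizers (Theorem 3).** We give a finite necessary and sufficient criterion. We also answer the question posed in [DS, §1.1] for all parameters (Theorem 4).

Two corrections to [DS] are needed (§5). Their Kottwitz map is not injective, already for $\mathrm{SL}_2$. Also, the Weyl action on the dual side must be twisted in order to be compatible with $H^1(\mathcal E,G)$. Our main tool computes this twist. It is a refinement of the Langlands–Shelstad splitting invariant to subgroups of maximal rank (§3).

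Non-toral classes are not treated here.

## 2. The classification

Fix an $F$-pinning of $G$ with torus $T$. Let $X=X_*(T)$, let $R$ be the set of roots, and let $W$ be the absolute Weyl group.

A **type** $d$ consists of a closed root subsystem $R_d\subset R$, a base $\Delta_d$ of $R_d$, and a continuous homomorphic section $\sigma\mapsto\sigma_d$ of $W\rtimes\Gamma\to\Gamma$ that preserves $\Delta_d$. It defines a pinned quasi-split $F$-group $M_d$ with centre $Z_d$. The torus $T_d$ of $M_d$ has cocharacter lattice $X$, with $\sigma$ acting by $\sigma_d$. Let $G^d\subset G_{\bar F}$ be the connected reductive subgroup containing $T$ with roots $R_d$.

The group $W$ acts on types, and $w\in W$ induces a pinned $F$-isomorphism $w:M_d\to M_{wd}$. Let $W_d$ be the stabilizer of $d$. It is the group $W(G,M_d)(F)$ of [DS].

Put $I_dX=\sum_\sigma(\sigma_d-1)X$ and
$$Y_d=\Big(\{v\in X_{\mathbb Q}:\langle R_d,v\rangle\subset\mathbb Z\}\big/(\mathbb ZR_d^\vee+I_dX)\Big)_{\rm tors}.$$
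Write $\bar v$ for the image of $v$ in $X\otimes\mathbb Q/\mathbb Z$. A superscript $+$ denotes the preimage in the algebraic universal cover $\varprojlim_Z\widehat{M/Z}$ of the relevant dual group $\widehat M$, where $Z$ runs over finite central subgroups.

We use the following facts from [K1, Corollaries 3.7 and 3.8, Theorems 4.8 and 4.11, Proposition 5.3]. They hold for any connected reductive $F$-group and any maximal torus in place of $M_d$ and $T_d$.

* There is a bijection $\kappa:H^1_{\rm bas}(\mathcal E,M_d)\to Y_d=X^*(\pi_0(Z(\widehat M_d)^{\Gamma,+}))$. It is functorial for homomorphisms that keep $\nu_z$ central, is additive for tori, and extends Tate–Nakayama duality.
* Every basic class comes from a maximal torus. Every inner form of $M_d$ is the twist $M_{d,z}$ by a basic cocycle $z$.
* If $v=\kappa(z)$, then $\nu_z$ corresponds to $\bar v$ under $\operatorname{Hom}_F(u,T_d)=X\otimes\mathbb Q/\mathbb Z$. Thus $\alpha\circ\nu_z=1$ if and only if $\langle\sigma_d\alpha,\bar v\rangle=0$ for all $\sigma$.

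Call $z$ and $v$ **$G$-regular** if these last conditions hold only for the roots $\alpha\in R_d$.

Let $\mathcal A$ be the set of functions $a:R\to\bar F^\times$ with $a_{-\alpha}=-a_\alpha$. An element $\theta\in W\rtimes\Gamma$ above $\sigma$ acts on functions by $(\theta a)_\alpha=\sigma(a_{\theta^{-1}\alpha})$. The set $\mathcal A_d\subset\mathcal A$ fixed by all $\sigma_d$ is the nonempty set of $a$-data of [LS]. It is a torsor under the group $\mathcal B_d$ of functions $b$ fixed by all $\sigma_d$ and satisfying $b_{-\alpha}=b_\alpha$.

A $\Gamma$-orbit in $R$, for the action $\sigma_d$, is *symmetric* if it is stable under negation. For $\alpha$ in such an orbit, the stabilizers of $\alpha$ and of $\{\pm\alpha\}$ define a quadratic extension $F_\alpha/F_{\pm\alpha}$. For $b\in\mathcal B_d$ put
$$\epsilon_d(b)=\sum\alpha^\vee\in Y_d .$$
The sum is over representatives $\alpha$ of those symmetric orbits for which $b_\alpha\in F_{\pm\alpha}^\times$ is not a norm from $F_\alpha$.

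Let $\mathcal K(G)$ be the set of triples $(d,a,v)$, with $a\in\mathcal A_d$ and $v\in Y_d$ $G$-regular, modulo the relations
$$(d,a,v)\sim(wd,wa,wv),\qquad (d,ba,v)\sim(d,a,v+\epsilon_d(b)).$$

**Theorem 1.**

1. A class in $H^1(\mathcal E,G)$ is regular if and only if it is toral.
2. There is a bijection $\mathbf k:H^1_{\rm reg}(\mathcal E,G)\to\mathcal K(G)$. If $\mathbf k(x)=(d,a,\kappa(z))$, then $G_x\cong M_{d,z}$ and $\nu_x$ is conjugate to $\nu_z$. Choosing one $a\in\mathcal A_d$ for each $d$ gives
$$H^1_{\rm reg}(\mathcal E,G)\cong\bigsqcup_{d\bmod W}Y_d^{G\text{-reg}}/W_d,\qquad w*v=wv+\epsilon_d(wa/a).$$
3. If $G_{{\rm der},\bar F}$ is a product of groups $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$, then every class is regular and every $Z_G(\nu_x)$ is connected.

## 3. A splitting invariant for subgroups of maximal rank

For $\theta=w\rtimes\sigma$ let $n(\theta)=n(w)\rtimes\sigma\in G(\bar F)\rtimes\Gamma$, where $n(w)$ is the Tits lift. By [LS, Lemma 2.1.A],
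$$n(\theta_1)n(\theta_2)=\prod_{\beta>0,\ \theta_1^{-1}\beta<0,\ (\theta_1\theta_2)^{-1}\beta>0}\beta^\vee(-1)\cdot n(\theta_1\theta_2).\tag{1}$$
For $a\in\mathcal A$ define
$$n(\theta,a)=\prod_{\beta>0,\ \theta^{-1}\beta<0}\beta^\vee\big((\theta a)_\beta\big)\cdot n(\theta).$$
The next lemma is the computation of [LS, §§2.2–2.3], with $a$ allowed to vary.

**Lemma 3.1.** $n(\theta_1,\theta_2a)\,n(\theta_2,a)=n(\theta_1\theta_2,a)$.

*Proof.* Put $a'=\theta_1\theta_2a$. Moving the torus factor of $n(\theta_2,a)$ past $n(\theta_1)$ turns it into the product of the $\gamma^\vee(a'_\gamma)$ over all roots $\gamma$ with $\theta_1^{-1}\gamma>0$ and $(\theta_1\theta_2)^{-1}\gamma<0$.

Fix $\beta>0$. We compare the contributions of $\pm\beta$ according to the signs of $\theta_1^{-1}\beta$ and $(\theta_1\theta_2)^{-1}\beta$. For $(+,+)$ both sides receive $1$. For $(+,-)$ and $(-,-)$ both receive $\beta^\vee(a'_\beta)$. For $(-,+)$ the right side receives $1$, and by (1) the left side receives $\beta^\vee(a'_\beta)\beta^\vee(a'_{-\beta})^{-1}\beta^\vee(-1)=1$. ∎

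We next construct compatible root vectors. For a root $\alpha$ and a function $b:R\to\bar F^\times$ with $b_{-\beta}=b_\beta$, put
$$O_\alpha=\{\beta>0:\langle\alpha,\beta^\vee\rangle=0,\ \alpha+\beta\in R\},\qquad
r_\alpha(b)=\prod_{\beta>0,\ \langle\alpha,\beta^\vee\rangle<0}b_\beta^{\langle\alpha,\beta^\vee\rangle}\prod_{\beta\in O_\alpha}b_\beta .$$
For orthogonal roots, $\alpha+\beta\in R$ if and only if $\alpha-\beta\in R$. Hence $wO_\alpha$ and $O_{w\alpha}$ agree up to the signs of their elements.

**Lemma 3.2.** There are nonzero vectors $E_\alpha(a)\in\mathfrak g_\alpha(\bar F)$, for $\alpha\in R$ and $a\in\mathcal A$, such that
$$\operatorname{Ad}(n(\theta,a))E_\alpha(a)=E_{\theta\alpha}(\theta a),\qquad E_\alpha(ba)=r_\alpha(b)E_\alpha(a).\tag{2}$$

*Proof.* The group $\Gamma$ permutes the dominant roots. By Hilbert 90 we can choose nonzero $E_\alpha\in\mathfrak g_\alpha$ for dominant $\alpha$ with $\sigma E_\alpha=E_{\sigma\alpha}$. For these roots put
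$$E_\alpha(a)=\prod_{\beta\in O_\alpha}a_\beta\cdot E_\alpha.$$
The first identity then holds for dominant $\alpha$ and $\theta\in\Gamma$.

The stabilizer of a dominant $\alpha$ in $W$ is generated by the simple reflections $s_\gamma$ with $\gamma\perp\alpha$. The $\gamma$-string through $\alpha$ has three elements if $\gamma\in O_\alpha$, and one otherwise. The line $\mathfrak g_\alpha$ is the zero weight space of the corresponding irreducible $\mathrm{SL}_2$-module. So $n(s_\gamma,a)$ acts on it by $-1$ if $\gamma\in O_\alpha$, and by $1$ otherwise.

The reflection $s_\gamma$ permutes $O_\alpha\smallsetminus\{\gamma\}$ and negates $\gamma$. So replacing $a$ by $s_\gamma a$ multiplies $\prod_{\beta\in O_\alpha}a_\beta$ by the same sign. By Lemma 3.1, the first identity holds for dominant $\alpha$ and all $\theta$ in its stabilizer in $W$.

Each $W$-orbit of roots has a unique dominant member $\alpha$. By the above, the formula
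$$E_{w\alpha}(a)=\operatorname{Ad}(n(w,w^{-1}a))E_\alpha(w^{-1}a)$$
is a consistent definition. For the first identity in general, write $\theta w=w'\sigma$ and apply Lemma 3.1.

Replacing $a$ by $ba$ multiplies $E_{w\alpha}(a)$ by
$$\prod_{\beta>0,\ w^{-1}\beta<0}b_\beta^{\langle w\alpha,\beta^\vee\rangle}\prod_{\beta\in O_\alpha}b_{w\beta}.$$
Since $\alpha$ is dominant, $\langle w\alpha,\beta^\vee\rangle$ has the sign of $w^{-1}\beta$ whenever it is nonzero. So this factor is $r_{w\alpha}(b)$. ∎

We fix these vectors from now on.

An isomorphism $M_{d,\bar F}\to G^d$ is *standard* if it sends $T_d$ to $T$ by the identity of $X$. The standard isomorphisms form one $T(\bar F)$-orbit. A **frame** of type $d$ is a pair $(j,m)$, where $j:M_{d,\bar F}\to G_{\bar F}$ is $G(\bar F)$-conjugate to a standard isomorphism, $m\in Z^1(F,G)$, and
$$j(\sigma h)=m(\sigma)\,\sigma(j(h))\,m(\sigma)^{-1}\qquad(h\in M_d(\bar F)).\tag{3}$$

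The group $G(\bar F)$ acts on frames by $g(j,m)=(\operatorname{Ad}(g)j,{}^gm)$. Let $\mathcal F_d$ be the set of orbits. The action on the possible $j$ is transitive, with stabilizer $j(Z_d)$. For fixed $j$, any two possible $m$ differ by a unique element of $Z^1(F,Z_d)$. So $\mathcal F_d$, if nonempty, is a torsor under $H^1(F,Z_d)$, acting by $c(j,m)=(j,j(c)m)$. Each $w\in W$ gives a map $\mathcal F_d\to\mathcal F_{wd}$, $(j,m)\mapsto(jw^{-1},m)$.

For $a\in\mathcal A_d$ define $m_a$ by $m_a(\sigma)\rtimes\sigma=n(\sigma_d,a)$. Let $j_a$ be the standard isomorphism that carries the pinning of $M_d$ to $(E_\alpha(a))_{\alpha\in\Delta_d}$.

For $b\in\mathcal B_d$ choose $t\in T_d(\bar F)$ with $\alpha(t)=r_\alpha(b)$ for all $\alpha\in\Delta_d$, and put
$$y_b(\sigma)=\prod_{\beta>0,\ \sigma_d^{-1}\beta<0}\beta^\vee(b_\beta),\qquad c_d(b)(\sigma)=t^{-1}\,y_b(\sigma)\,\sigma_d(t).\tag{4}$$
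This formula involves only the root datum and $b$.

**Proposition 3.3.**

1. The pair $(j_a,m_a)$ is a frame. Its class $f_d(a)\in\mathcal F_d$ contains a frame of the form $(j,1)$.
2. $f_{wd}(wa)=wf_d(a)$.
3. Formula (4) defines a homomorphism $c_d:\mathcal B_d\to H^1(F,Z_d)$, compatible with $W$, and $f_d(ba)=c_d(b)f_d(a)$.
4. $\kappa(c_d(b)z)=\kappa(z)+\epsilon_d(b)$ for every basic cocycle $z$ of $M_d$.

*Proof.* (1) Lemma 3.1 shows that $m_a$ is a cocycle. The semilinear automorphism $\operatorname{Ad}n(\sigma_d,a)$ of $G^d$ acts on $T$ by $\sigma_d$. By (2) it permutes the vectors $E_\alpha(a)$ for $\alpha\in\Delta_d$. This gives equation (3). The cocycle $m_a$ is the image of the analogous cocycle in $G_{\rm sc}$, so it is a coboundary by Kneser's theorem $H^1(F,G_{\rm sc})=1$.

(2) Put $g=n(w,a)$. Lemma 3.1 gives
$$g\,n(\sigma_d,a)=n(w\sigma_d,a)=n(\sigma_{wd},wa)\,g,$$
so ${}^gm_a=m_{wa}$. By Lemma 3.2, $\operatorname{Ad}(g)j_a=j_{wa}w$.

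(3) We have $m_{ba}=y_bm_a$ and $j_{ba}=\operatorname{Ad}(t)j_a$. Hence $t^{-1}(j_{ba},m_{ba})=(j_a,c_d(b)m_a)$. This and $(j_a,m_a)$ are frames with the same embedding, so $c_d(b)\in Z^1(F,Z_d)$. The other assertions follow from part 2 and the torsor property.

(4) Representing $z$ in a maximal torus shows that $\kappa(cz)=\kappa(c)+\kappa(z)$ for central $c$. So it suffices to compute the Tate–Nakayama invariant of $y_b\in Z^1(F,T_d)$.

Let $U$ be the kernel of the map $\mathbb G_m^R\to\mathbb G_m^{R/\pm1}$, $(t_\beta)\mapsto(t_\beta t_{-\beta})$, where $\Gamma$ permutes the coordinates through $\sigma_d$. The assignment $[\beta]-[-\beta]\mapsto\beta^\vee$ on cocharacters defines an $F$-homomorphism $U\to T_d$.

Lift the $F$-point $b$ of $\mathbb G_m^{R/\pm1}$ to the point $\tilde b$ with coordinates $b_\beta$ for $\beta>0$ and $1$ for $\beta<0$. The $U$-valued cocycle $\tilde b\,\sigma(\tilde b)^{-1}$ maps to $y_b$.

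The torus $U$ is a product over the $\{\pm1\}\times\Gamma$-orbits in $R$. By Hilbert 90, the factor of a non-symmetric orbit has trivial $H^1$. For a symmetric orbit, $H^1$ is $F_{\pm\beta}^\times/N(F_\beta^\times)$, and our cocycle has class $b_\beta$. Tate–Nakayama duality sends the nontrivial class to the unique nonzero element $[\beta]-[-\beta]$ of the coinvariants. Mapping to $T_d$ gives $\epsilon_d(b)$. ∎

## 4. Proof of Theorem 1

The following proposition refines the Newton decomposition of [DS, §2.3]. A **presentation** of $x$ is a quadruple $(d,j,m,z)$, where $(j,m)$ is a frame of type $d$, $z$ is a $G$-regular basic cocycle of $M_d$, and $x=j(z)m$.

**Proposition 4.1.**

1. For every frame $(j,m)$ and every $G$-regular basic $z$, the map $x=j(z)m$ is a toral cocycle, and $j:M_{d,z}\to G_x$ is an $F$-isomorphism.
2. Every toral cocycle has a presentation.
3. Two quadruples present the same cocycle if and only if they are related by the following moves, which replace $(d,j,m,z)$ by:
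   * (i) $(d,\ j\operatorname{Ad}(h)^{-1},\ {}^{j(h)^{-1}}m,\ {}^hz)$, for $h\in M_d(\bar F)$;
   * (ii) $(wd,\ jw^{-1},\ m,\ w(z))$, for $w\in W$;
   * (iii) $(d,\ j,\ j(c)m,\ c^{-1}z)$, for $c\in Z^1(F,Z_d)$.

*Proof.* (1) Equation (3) shows that $x$ is a cocycle and that $j$ intertwines the two twisted actions. We have $\nu_x=j\nu_z$, and $G$-regularity says that $Z_G(\nu_x)^\circ=j(M_d)$.

(2) The construction in part 1 is $G(\bar F)$-equivariant, so we may assume $\nu_x(u)\subset T$. Let $R_d$ be the set of roots trivial on $\nu_x(u)$, and choose a base $\Delta_d$. Then $Z_G(\nu_x)^\circ=G^d$.

For $e\in\mathcal E$ above $\sigma$, the element $x(e)\rtimes\sigma$ normalizes $G^d$. After multiplication by an element of $G^d$ it normalizes $T$ and preserves $\Delta_d$. Its image in $W\rtimes\Gamma$ is then uniquely determined. This image is continuous and multiplicative in $e$, and is trivial for $e\in u$. Calling it $\sigma_d$, we obtain a type $d$.

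Choose $a\in\mathcal A_d$. By construction $xm_a^{-1}$ has values in $G^d$. By (3), $z=j_a^{-1}(xm_a^{-1})$ is a cocycle. It is basic and $G$-regular by the definition of $R_d$.

(3) Each move preserves $j(z)m$; for (i) use equation (3). Conversely, let $(d,j,m,z)$ and $(d',j',m',z')$ present $x$. Both $j$ and $j'$ have image $G_x$. After a move (i), the isomorphism $j'^{-1}j$ preserves pinnings.

Write $j=\operatorname{Ad}(g)j_0$ and $j'=\operatorname{Ad}(g')j_0'$ with $j_0,j_0'$ standard. Then $g'^{-1}g$ normalizes $T$, so $j'^{-1}j$ acts on $X$ by some $w\in W$ with $w\Delta_d=\Delta_{d'}$. By part 1, $j'^{-1}j:M_{d,z}\to M_{d',z'}$ is defined over $F$. It is therefore equivariant on based root data, which gives $d'=wd$.

After a move (ii) we have $d=d'$ and $j=j'$. The two frames now differ by a central cocycle, which is a move (iii). ∎

*Proof of Theorem 1.* Regular classes are clearly toral. Conversely, by Propositions 4.1(2) and 3.3, every toral class has a representative with a presentation $(d,j,1,z)$. Here $j$ is defined over $F$. The class of $z$ comes from a maximal torus, so the class of $x$ is regular.

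Divide Proposition 4.1 by $G(\bar F)$. Move (i) then fixes the class of the frame and replaces $z$ by an arbitrary cohomologous cocycle. So the toral classes are the triples $(d,f,[z])$, with $f\in\mathcal F_d$ and $z$ $G$-regular, modulo $W$ and the relation $(d,cf,z)\sim(d,f,cz)$.

The sets $\mathcal A_d$ and $\mathcal F_d$ are torsors under $\mathcal B_d$ and $H^1(F,Z_d)$. By Proposition 3.3(2,3), we can therefore replace $f$ by $a$. Thus $(d,a,z)\mapsto j_a(z)m_a$ identifies the toral classes with the triples $(d,a,[z])$ modulo
$$(d,a,z)\sim(wd,wa,w(z)),\qquad(d,ba,z)\sim(d,a,c_d(b)z).\tag{5}$$
Applying $\kappa$ and Proposition 3.3(4) proves part 2.

In a group as in part 3, the centralizer of a semisimple element is connected and is again such a group, as the eigenspace decomposition shows. By induction on a set of generators, the centralizer of the finite abelian group $\nu_x(u)$ is connected reductive. It contains $\nu_x(u)$ in its centre, hence in a maximal torus. ∎

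## 5. Two examples

**Example 5.1: the Kottwitz map of [DS] is not injective.** Let $G=\mathrm{SL}_2$, and let $S\subset G$ be the norm-one torus of a quadratic extension $L/F$. Identify $X_*(S)$ with $\mathbb Z$ by a coroot. Then $H^1(\mathcal E,S)=\mathbb Q/2\mathbb Z$.

The classes $1/3$ and $4/3$ have the same restriction $\nu$ to $u$, and $Z_G(\nu)=S$. An element of $G(\bar F)$ carrying one cocycle to the other would centralize $\nu$, and so would lie in $S$. Hence the two classes remain distinct in $H^1(\mathcal E,G)$.

On these classes, the Kottwitz map of [DS, §4] factors by construction through $X_*(S)_{\mathbb Q}/X_*(S_{\rm(sc)})=\mathbb Q/\mathbb Z$. So that map, and also the dual map $\tau$ of [DS], takes the same value on both.

Theorem 1 also shows that the nontrivial Weyl element acts by $v\mapsto 1-v$ when $-1$ is not a norm from $L$. In that case $1/3$ and $-1/3$ give different classes in $G$. So the orbits under pinned automorphisms used in [DS, §6] do not map to $H^1(\mathcal E,G)$.

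**Example 5.2: the twist cannot be removed.** Let $L/F$ be a quadratic extension for which $-1$ is not a norm, and let $K/F$ be cyclic of degree three. Let $G$ have root system $A_1^3$, with the factors permuted cyclically by $\operatorname{Gal}(K/F)$. Let $X$ have the basis $f_i=(\alpha_j^\vee+\alpha_k^\vee)/2$, where $\{i,j,k\}=\{1,2,3\}$.

Take $R_d=\varnothing$ and $\sigma_d=\omega(\sigma)\rtimes\sigma$, where $\omega:\Gamma\to\{\pm1\}\subset W$ is the character of $L/F$. Then $W_d=\{\pm1\}$ and $X/I_dX=\mathbb Z/2$. Each $f_i$ and each $\alpha_i^\vee=f_j+f_k-f_i$ is nonzero in this quotient.

The roots form one symmetric orbit, with $F_\alpha/F_{\pm\alpha}=KL/K$. As $[K:F]$ is odd, $-1$ is not a norm from $KL$. So $(-1)*v=-v+\alpha_1^\vee$.

The element $v=f_3/2$ is $G$-regular, and the elements of $Y_d$ above $\bar v$ are $v$ and $v+f_3$. The linear action of $-1$ interchanges them, while the action $*$ fixes both. So there are two classes above $(d,\bar v)$, but only one linear orbit. No bijection with the linear quotient can respect types and Newton points.

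## 6. Packets for all parameters

### 6.1 The hypothesis

Fix a nontrivial additive character of $F$, so that pinnings determine Whittaker data. Let $M$ be a pinned quasi-split group.

Let $\Pi(M)$ be the set of $M(\bar F)$-classes of pairs $(z,\pi)$, with $z$ basic and $\pi$ an irreducible smooth representation of $M_z(F)$. Let $\Phi(M)$ be the set of $\widehat M$-classes of pairs $(\varphi,\rho)$. Here $\varphi:W_F\times\mathrm{SL}_2(\mathbb C)\to{}^LM=\widehat M\rtimes W_F$ is an $L$-parameter with centralizer $S_\varphi$ in $\widehat M$, and $\rho\in\operatorname{Irr}\pi_0(S_\varphi^+)$.

For a finite subgroup $Z\subset Z(M)$, let $\widehat Z=\ker(\widehat{M/Z}\to\widehat M)$. Kaletha [K2, §6] defines a pairing between $H^1(\mathcal E,Z)$ and $Z^1(\Gamma,\widehat Z)$, functorial in $Z$ and extending the Tate pairing. An element $s\in S_\varphi^+$ gives the cocycle $\sigma\mapsto s\cdot\operatorname{Ad}\varphi(\sigma)(s)^{-1}$ in $\widehat Z$. So each $c\in Z^1(\mathcal E,Z)$ gives a character $\eta_c$ of $\pi_0(S_\varphi^+)$. We take the sign for which $\eta_c$ restricts to $\kappa(c)$ on $Z(\widehat M)^{\Gamma,+}$.

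Every cocycle in $Z(M)$ is cohomologous to one with values in a finite subgroup, because $Z(M)(\bar F)$ modulo torsion is uniquely divisible.

If $c$ is a Galois cocycle, then $\eta_c$ factors through $S_\varphi$ and depends only on the class of $c$ in $H^1(F,Z(M))$. To see this, lift $s\in S_\varphi$ to the topological universal cover of $\widehat M$. The same formula gives a cocycle with finitely many values in $\pi_1(\widehat M)=X^*(Z(M))$. It therefore extends to $\Gamma$, and $\eta_c(s)$ is its Tate pairing with $c$.

The basic correspondence, with its standard compatibilities, is the following hypothesis. See [K1, §5.4], [K5, §2.3] and [Di, §3.4].

* **(L1)** There is a bijection $\iota:\Pi(M)\to\Phi(M)$. If $\iota(z,\pi)=(\varphi,\rho)$, then $Z(\widehat M)^{\Gamma,+}$ acts on $\rho$ by $\kappa(z)$.
* **(L2)** Let $p:M_1\to M$ be a pinned surjection whose kernel $K$ is a central induced torus, possibly trivial. If $\iota(pz_1,\pi)=(\varphi,\rho)$, then $\iota(z_1,\pi\circ p)=({}^Lp\circ\varphi,\rho_1)$ with $\rho_1|_{S_\varphi^+}=\rho$. Moreover, for every element of $\Pi(M_1)$, the group $K(F)$ acts by the character given by the image of the parameter in ${}^LK$.
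* **(L3)** Twisting $\pi$ by the character $\chi_\zeta$ attached to $\zeta\in Z^1(W_F,Z(\widehat M))$ replaces $(\varphi,\rho)$ by $(\zeta\varphi,\rho)$.
* **(L4)** For $c\in Z^1(\mathcal E,Z)$ as above, replacing $(z,\pi)$ by $(cz,\pi)$ replaces $(\varphi,\rho)$ by $(\varphi,\rho\otimes\eta_c)$.

The argument of [DS, §6] uses (L1), (L3), and (L2) for automorphisms. Property (L4) is Kaletha's formula for changing the rigidification. For tempered parameters it follows from the endoscopic character identities [K2, §6].

### 6.2 Genuine representations

Call a type $d$ **dualizable** if $R_d^\vee$ is closed in $R^\vee$. Equivalently, the identity of $\widehat T$ extends to a homomorphism $\widehat M_d\to\widehat G$. This holds for all Levi types, for all types when $G$ is simply laced, and for the non-Levi example $\mathrm{SO}_4\subset G_2$ of [DS, §7.2].

For dualizable $d$, let $\mathcal M_d\subset{}^LG$ be generated by $\widehat M_d$ and the elements of $N_{{}^LG}(\widehat T)$ lying over the $\sigma_d$, for $\sigma\in W_F$. It is an extension of $W_F$ by $\widehat M_d$, which need not be isomorphic to ${}^LM_d$. A lift $\hat w\in\widehat G$ of $w$ conjugates $\mathcal M_d$ to $\mathcal M_{wd}$.

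Kaletha [K3, K4] attaches double covers to such extensions. Following his reduction to algebraic groups, we describe their representations through the $z$-pairs of [KS, §2.2]. Drop the subscript $d$ for the rest of this subsection.

A *$z$-pair* consists of a central extension $M_1\to M$ by an induced torus $K$, and an $L$-homomorphism $\xi:\mathcal M\to{}^LM_1$ extending $\widehat M\to\widehat M_1$. We take $\xi$ up to $\widehat M_1$-conjugacy.

Such pairs exist. Choose $M_1$ with simply connected derived group, so that $Z(\widehat M_1)$ is a torus. Lifts to $\mathcal M$ that preserve a pinning of $\widehat M$ define a Galois $2$-cocycle in $Z(\widehat M)$. A Galois $2$-cocycle in a complex torus becomes a coboundary on $W_F$ [La, Lemma 4], and a trivializing cochain in $Z(\widehat M_1)$ defines $\xi$.

The composite $\mathcal M\to{}^LK$ factors through a parameter $\lambda_\xi:W_F\to{}^LK$. Define $\operatorname{Irr}(M_z,\mathcal M)$ to be the set of irreducible representations of $M_{1,z}(F)$ on which $K(F)$ acts by the character of $\lambda_\xi$.

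This set is independent of the $z$-pair. Given two pairs, put $M_3=M_1\times_MM_2$, with projections $p_i$. Then ${}^Lp_2\,\xi_2=\zeta\cdot{}^Lp_1\,\xi_1$ for a cocycle $\zeta$ in $Z(\widehat M_3)$. The rule
$$\pi_2\circ p_2=(\pi_1\circ p_1)\otimes\chi_\zeta\tag{6}$$
is a bijection between the two sets. Indeed, the right side is trivial on $\ker p_2$, and each $p_i$ is surjective on $F$-points. These bijections are transitive, as one sees on a triple fibre product.

For Levi types, $\chi$-data give a $z$-pair with $M_1=M$. Then $\operatorname{Irr}(M_z,\mathcal M)$ is the set of irreducible genuine representations of the double cover $M_z(F)_\pm$ used in [DS]; see [K3, §6].

We assume (L1)–(L4) for the groups $M_d$ and their central extensions by induced tori. For Levi types the groups $M_d$ suffice, and (L2) is needed only for isomorphisms.

Define $\Pi(M,\mathcal M)$ and $\Phi(\mathcal M)$ as in §6.1, using $\operatorname{Irr}(M_z,\mathcal M)$ and $\mathcal M$-valued parameters. The definition of $\eta_c$ applies unchanged.

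**Lemma 6.1.** There are bijections $\iota:\Pi(M_d,\mathcal M_d)\to\Phi(\mathcal M_d)$ that are compatible with $W$ and satisfy (L1) and (L4).

*Proof.* Fix a $z$-pair and a basic cocycle $z$. The group $Y_d$ is represented by the vectors in $\mathbb QR_d^\vee+I_dX_{\mathbb Q}$ that are integral on $R_d$. Such vectors lift to vectors of the same kind for $M_1$. So $z$ has a basic lift $z_1$.

We have $\widehat M_1=\widehat M\,Z(\widehat M_1)$ and $\widehat M_1/\widehat M=\widehat K$. Since $\widehat K^\Gamma$ is connected, $Z(\widehat M_1)^\Gamma$ surjects onto it. So the stabilizer of $\lambda_\xi$ in $\widehat M_1$ is $\widehat M\,Z(\widehat M_1)^\Gamma$. Also $\xi(\mathcal M)$ is the full preimage of $\lambda_\xi(W_F)$. It follows that $\varphi\mapsto\xi\varphi$ is a bijection from classes of $\mathcal M$-valued parameters to classes of parameters of $M_1$ above the class of $\lambda_\xi$. It also follows that $S_{\xi\varphi}=S_\varphi Z(\widehat M_1)^\Gamma$. Therefore
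$$S_{\xi\varphi}^+=\big(S_\varphi^+\times Z(\widehat M_1)^{\Gamma,+}\big)\big/Z(\widehat M)^{\Gamma,+}.$$

Restriction thus identifies the irreducible representations of $\pi_0(S_{\xi\varphi}^+)$ with central character $\kappa(z_1)$ and those of $\pi_0(S_\varphi^+)$ with central character $\kappa(z)$. Now (L1) for $M_1$ and the last clause of (L2) give the required bijection over $[z]$.

Given two choices $(M_i,\xi_i,z_i)$, use the cocycle $(z_1,z_2)$ of $M_3$. Apply (L2) to $p_1$ and $p_2$, and (L3) to (6). This shows that the two choices give the same $(\varphi,\rho)$.

Compatibility with $W$ follows by transporting a choice along $w$ and applying (L2). For (L4), lift $c$ to a cocycle of $M_1$. The lift is central, and after changing it by a central coboundary it has values in a finite subgroup. Apply (L4) for $M_1$ and the functoriality of the pairing. ∎

### 6.3 Packets and enhancements

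Call a regular cocycle $x$ dualizable if its type is. A presentation of $x$ defines
$$\operatorname{Irr}_\pm(G_x)=j_*\operatorname{Irr}(M_{d,z},\mathcal M_d).$$
Two presentations determine a unique $w\in W$, namely the map induced by $j'^{-1}j$ on based root data. Conjugation by $\hat w$ identifies the two extensions, canonically up to inner automorphisms. So $\operatorname{Irr}_\pm(G_x)$ depends only on $x$, and $\operatorname{Aut}(x)$ acts on it. The subgroup $G_x(F)$ acts trivially.

Let $\phi$ be any $L$-parameter of $G$. Define $\Pi_\phi(x)\subset\operatorname{Irr}_\pm(G_x)$ to be the set of $\pi$ such that $\iota(z,\pi)=(\varphi,\rho)$ with $\varphi$ conjugate to $\phi$ under $\widehat G$. By Lemma 6.1 the three moves preserve this condition, so it is independent of the presentation.

On the dual side, consider the connected reductive subgroups $H\subset\widehat G$ of maximal rank that are normalized by $\phi$ and whose coroots form a closed subsystem. A *marking* of $H$ is a pair $(d,g)$, with $g\in\widehat G$, such that $gHg^{-1}=\widehat M_d$ and $g\phi g^{-1}$ has values in $\mathcal M_d$.

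Markings exist. We have $\phi(\mathrm{SL}_2)\subset N_{\widehat G}(H)^\circ=H$. After conjugating a maximal torus of $H$ to $\widehat T$, the action of $\phi(W_F)$ defines $\sigma_d$ as in Proposition 4.1(2). This section extends to $\Gamma$ because $W$ is finite.

By the conjugacy of Borel pairs in $H$, any other marking is $(wd,\hat whg)$ with $h\in\widehat M_d$ and a unique $w\in W$. So $\mathcal A_d$, $\mathcal B_d$, $Y_d$ and $c_d$ are canonically attached to $(\phi,H)$.

An **enhancement** of $\phi$ is a triple $(H,a,\rho)$, with $H$ as above, $a\in\mathcal A_d$, and $\rho\in\operatorname{Irr}\pi_0((S_\phi\cap H)^+)$. The preimage is taken in the universal cover of $H$, and the central character $v_\rho\in Y_d$ is required to be $G$-regular. We identify
$$(H,ba,\rho)=(H,a,\rho\otimes\eta_{c_d(b)}).\tag{7}$$
Let $\operatorname{Enh}(\phi)$ be the resulting set. The group $S_\phi$ acts on it by transport of structure. After choosing one $a$ for each $H$, it is simply the set of pairs $(H,\rho)$. The role of $a$ is to twist the action of $S_\phi$.

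**Theorem 2.** Assume (L1)–(L4). For every $L$-parameter $\phi$ of $G$, the packets $\Pi_\phi(x)$ are finite, and there is a bijection
$$\bigsqcup_{[x]\ \rm dualizable}\Pi_\phi(x)/\operatorname{Aut}(x)\ \xrightarrow{\ \sim\ }\ \operatorname{Enh}(\phi)/S_\phi .$$
If $(x,\pi)$ corresponds to $(H,a,\rho)$, then $\mathbf k(x)=(d,a,v_\rho)$. In particular the enhancement determines $[x]$.

For $H=\widehat G$ and fixed $a$, this is the basic correspondence for the pinning given by the $E_\alpha(a)$.

*Proof.* Let $\Pi_{d,\phi}\subset\Pi(M_d,\mathcal M_d)$ and $\Phi_{d,\phi}\subset\Phi(\mathcal M_d)$ be the subsets where the central invariant is $G$-regular and the parameter is $\widehat G$-conjugate to $\phi$. Lemma 6.1 gives a $W$-equivariant bijection
$$\bigsqcup_d\Pi_{d,\phi}\ \cong\ \bigsqcup_d\Phi_{d,\phi}.\tag{8}$$

*The left side.* It is the set of $G(\bar F)$-orbits of pairs $(x,\pi)$ with $\pi\in\Pi_\phi(x)$. Apply Proposition 4.1, carrying $\pi$ along. Move (i) replaces $(z,\pi)$ by an isomorphic pair, move (ii) transports it by $w$, and move (iii) replaces it by $(c^{-1}z,\pi)$. As in (5), the left side is therefore $\bigsqcup_d\mathcal A_d\times\Pi_{d,\phi}$ modulo $W$ and the relation
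$$(ba,z,\pi)\sim(a,c_d(b)z,\pi).$$

*Passing to parameters.* By (8) and (L4), this is $\bigsqcup_d\mathcal A_d\times\Phi_{d,\phi}$ modulo $W$ and the relation
$$(ba,\varphi,\rho)\sim(a,\varphi,\rho\otimes\eta_{c_d(b)}).$$

*The right side.* Given $(d,a,\varphi,\rho)$, choose $g$ with $\varphi=g\phi g^{-1}$. Then $(d,g)$ is a marking of $H=g^{-1}\widehat M_dg$, and we obtain an enhancement $(H,a,\rho)$. The element $g$ is unique up to right multiplication by $S_\phi$. Conjugating $(\varphi,\rho)$ by $\widehat M_d$, or transporting the quadruple by $W$, changes only the marking.

Conversely, an enhancement together with a marking gives such a quadruple. Any two markings differ by $\widehat M_d$ and $W$, and $S_\phi$-conjugate enhancements give the same quadruples. The two constructions are inverse, and the remaining relation is (7). This proves the bijection. The formula for $\mathbf k(x)$ follows from (L1).

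*Finiteness.* Fix $H$. The $\phi$-stable conjugates of $H$ are the fixed points of $\phi$ on the variety $\widehat G/N_{\widehat G}(H)$. The tangent space to the fixed locus at $H$ lies in $(\widehat{\mathfrak g}/\mathfrak h)^\phi$. Since $\operatorname{Ad}\circ\phi$ is semisimple, this space is the image of $\widehat{\mathfrak g}^\phi=\operatorname{Lie}S_\phi$. So every $S_\phi$-orbit is open in the fixed locus, and there are finitely many orbits.

Each orbit gives at most $|W|$ classes of $\mathcal M_d$-valued parameters $\varphi$. For each $\varphi$, only finitely many $\rho$ have central character $\kappa(z)$, because $\pi_0(S_\varphi)$ is finite. Hence $\Pi_\phi(x)$ is finite. ∎

**Remark.** Dividing (8) by $W$ alone gives
$$\bigsqcup_{d\bmod W}\Pi_{d,\phi}/W_d\cong\{(H,\rho)\}/S_\phi .$$
This extends the bijection of [DS], in its untwisted form, to all parameters and all dualizable types. It does not use (L4). By §5, the twist in Theorem 2 is needed to obtain compatibility with $H^1(\mathcal E,G)$.

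**Corollary 6.2.** Suppose that $G_{{\rm der},\bar F}$ is a product of special linear groups. Assume (L1)–(L4). Then, for every $\phi$, there is a bijection
$$\bigsqcup_{[x]\in H^1(\mathcal E,G)}\Pi_\phi(x)\ \cong\ \{(H,\rho):v_\rho\text{ is }G\text{-regular}\}/S_\phi,$$
where $S_\phi$ acts by ordinary conjugation.

*Proof.* By Theorem 1(3), all classes are regular and all $Z_G(\nu_x)$ are connected. So $\operatorname{Aut}(x)=G_x(F)$. All types are dualizable because $G$ is simply laced.

Suppose $w\in W$ fixes a pair $(d,\bar v)$ with $v=\kappa(z)$ $G$-regular. Then $n(w)$ centralizes $\nu_z$, so it lies in $G^d$. As $w$ preserves $\Delta_d$, it is trivial. We can therefore choose $a(d,\bar v)\in\mathcal A_d$ equivariantly for $W$.

Relation (7) does not change $\bar v_\rho$. So every enhancement has a unique representative with $a=a(d,\bar v_\rho)$, and $S_\phi$ preserves these representatives. ∎

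Theorem 2 is unconditional on the classes for which $G_x$ is a torus, by the correspondence for tori. Corollary 6.2 is unconditional for $G=\mathrm{GL}_n$. In that case each $M_d$ is a product of Weil restrictions of general linear groups. Each $S_\varphi$ is connected, so $\rho$ is determined by $\kappa(z)$. The hypothesis then reduces to the known correspondence for inner forms of general linear groups [ABPS, §2].

## 7. Which subgroups occur

Let $M\subset G$ be a connected reductive $F$-subgroup containing a maximal $F$-torus $S$ of $G$, with root system $R_M$. As in [DS], $M$ is a *rigid Newton centralizer* if $M=Z_G(\nu_z)^\circ$ for some basic cocycle $z$ of $M$.

Let $A$ be the maximal anisotropic subtorus of $Z(M)^\circ$. Let $R'$ be the set of roots of $(G,S)$ that lie outside $R_M$ and are trivial on $A$.

**Theorem 3.** The group $M$ is a rigid Newton centralizer if and only if there is a coweight $\mu\in\mathbb QR_M^\vee$ of $R_M$ such that every $\Gamma$-orbit in $R'$ contains a root $\alpha$ with $\langle\alpha,\mu\rangle\notin\mathbb Z$.

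The condition depends only on $\mu$ modulo $\mathbb ZR_M^\vee$, so it is a finite check.

*Proof.* Let $I$ be the augmentation ideal of $\Gamma$. Then
$$\mathbb QR_M^\vee+IX_*(S)_{\mathbb Q}=\mathbb QR_M^\vee\oplus X_*(A)_{\mathbb Q}.$$
So the invariants $\kappa(z)$ are represented exactly by the vectors $v=\mu+y$, with $\mu$ a coweight of $R_M$ and $y\in X_*(A)_{\mathbb Q}$ arbitrary.

We have $Z_G(\nu_z)^\circ=M$ exactly when every orbit of roots outside $R_M$ contains a root that is not integral on $v$. For roots in $R'$ this is the stated condition on $\mu$.

The other roots outside $R_M$ are nontrivial on $A$. Choose $y_0\in X_*(A)$ orthogonal to none of them, and put $y=y_0/\ell$ for a large prime $\ell$. Then none of them is integral on $v$. ∎

For an elliptic twisted Levi subgroup $R'$ is empty, which recovers the result of [DS]. A maximal torus occurs if and only if none of its roots is fixed by $\Gamma$. A Levi subgroup $\prod\mathrm{GL}_{n_i}\subset\mathrm{GL}_n$ occurs if and only if one can choose pairwise distinct elements $q_i\in\frac1{n_i}\mathbb Z/\mathbb Z$.

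Dillery and Schwein ask for a correspondence that contains a packet for *every* twisted Levi subgroup through which $\phi$ factors. Theorem 3 shows that $\mathcal E$ alone cannot provide this for all $\phi$: for example, the split torus of $\mathrm{GL}_2$ never occurs.

Let $\mathbb D$ be the split pro-torus with character group $\mathbb Q$, and put $\mathcal E'=\mathbb D(\bar F)\rtimes\mathcal E$. The comparison map of [K2] identifies $\mathcal E'$ with $\mathcal E_{\rm iso}\times_\Gamma\mathcal E$, which is Fargues's extended gerbe (see [Kan]). A basic $\mathcal E'$-cocycle of $M_d$ is a pair $(\lambda,z)$, with $\lambda\in X_*(Z_d^\circ)^\Gamma_{\mathbb Q}$ and $z$ a basic $\mathcal E$-cocycle. Call it $G$-regular if every $\alpha\notin R_d$ satisfies $\langle\alpha,\lambda\rangle\ne0$ or $\alpha\circ\nu_z\ne1$.

**Theorem 4.** Theorems 1(2) and 2 hold for the toral classes of $\mathcal E'$, with $v$ replaced by $(\lambda,v)$ and $\rho$ by $(\lambda,\rho)$. Under (L1)–(L4), let $N$ be any twisted Levi subgroup and let $\phi$ be any parameter factoring through ${}^LN_\pm$. Then the genuine packet of the factored parameter, on each inner form of $N$, is contained in $\Pi_\phi(x)$ for some $\mathcal E'$-cocycle $x$.

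*Proof.* Proposition 4.1 uses only that the image of the band lies in a torus, so it applies to $\mathcal E'$. The component $\lambda$ does not affect $M_{d,z}$. Moves (i) and (iii) fix $\lambda$, and move (ii) transports it by $w$. So both proofs go through with $\lambda$ carried along.

Let $d$ be the type of $N$, and write the given inner form as $M_{d,z}$. Each root outside $R_d$ is nontrivial on $Z_d^\circ$, hence on its split part or on its anisotropic part $A$. Choose $\lambda$ orthogonal to none of the roots of the first kind. Choose $c\in Z^1(\mathcal E,A)$ with invariant $y_0/\ell$ as in the proof of Theorem 3. For $\ell$ large, $(\lambda,cz)$ is $G$-regular.

We have $M_{d,cz}=M_{d,z}$, and by (L4) the parameters of its representations are unchanged. Any frame of type $d$ now gives the required cocycle $x$. ∎
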